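\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Dbar{\overline{D}}
\def\ap{{\alpha^{\prime}}}
\def\re{{\rm Re}\,}

\begin{document}

\title{Inter-Brane Force at Sub-String Distances and the Counting of Radiative Tachyons}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine when the one-loop potential between two $Dp$-branes makes their separation tachyonic, for every $p$ and every relative angle $0<\theta\le\pi$, with all string levels included. A coincident $Dp-\Dbar p$ pair has the $(9-p)$ radiative tachyons proposed by Sarangi and Tye if and only if $p\le5$. The real part of its potential then has exactly one minimum. For $p\ge6$ the force is attractive at every distance. For $\theta<\pi$, the separation is always tachyonic if $p\le4$ and never if $p\ge6$, while $D5$-branes have a unique critical angle, which lies between $100^\circ$ and $120^\circ$.
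\end{abstract}

\maketitle

\section{Introduction}

Brane inflation is driven by the attraction between D-branes that break supersymmetry, and it ends where their separation $y$ is of the order of the string length. Below a critical separation $y_c$ the stretched string has a tachyon, and the annulus integral for the potential $V(y)$ diverges \cite{banks,lu}. Analytic continuation gives a finite, complex potential \cite{marcus,craps}. Its real part is the energy density of a state localized at the top of the tachyon potential \cite{wewu}.

Garc\'{\i}a-Bellido, Rabad\'an and Zamora \cite{grz} evaluated this potential for $D4$-branes at a small angle, using the lowest mass level. Sarangi and Tye \cite{st} added the next few levels for the $D4-\Dbar4$ pair. In both cases $\re V$ has a maximum at $y=0$, so the loop turns the separation moduli into tachyons. Ref.~\cite{st}, which considers $p\le7$, concluded that a coincident $Dp-\Dbar p$ pair has $(11-p)$ tachyons: two at tree level and $(9-p)$ radiative ones. Later work has obtained one-loop masses of position moduli near supersymmetric angles \cite{anast}, and an accurate approximation to the potential at all distances in tachyon-free cases \cite{iso}. The analysis of Ref.~\cite{lu} covers all $p$ but does not continue the force below $y_c$. To our knowledge, the sign of the full string force in that region has not been determined for general $p$ and $\theta$.

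Here we determine it near $y=0$ in every case, and at all $y$ in most cases. We take two flat type II $Dp$-branes rotated by $\theta$ in one plane, so that $\theta=\pi$ is the $Dp-\Dbar p$ pair. The answer is governed by the number $k\geq1$ of directions transverse to both branes:
\begin{center}
\begin{tabular}{c|c|c|l}
$k$ & $0<\theta<\pi$ & $\theta=\pi$ & ~behavior of $\re V$\\ \hline
$\ge4$ & $1\le p\le4$ & $0\le p\le5$ & ~local maximum at $y=0$\\
$3$ & $p=5,\ \theta<\theta_c$ & & ~local maximum at $y=0$\\
$3$ & $p=5,\ \theta\ge\theta_c$ & $p=6$ & ~strictly increasing for all $y>0$\\
$\le2$ & $p=6,7$ & $p=7,8$ & ~strictly increasing for all $y>0$
\end{tabular}
\end{center}
The critical angle obeys $5\pi/9<\theta_c<2\pi/3$. In the last two rows the radiative mass squared is strictly positive, except at $\theta=\theta_c$, where it vanishes. The number of real tachyonic modes of a coincident pair, counted as in Ref.~\cite{st}, is therefore
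\be
N_{\rm tachyon}=\begin{cases}11-p,& p\le5,\\ 2,& p=6,7,8.\end{cases}
\label{count}
\ee
This proves the count of Ref.~\cite{st} for $p\le5$ and corrects it for $p=6,7$.

We also find the shape of the potential in the first two rows. If $\theta\le2\pi/3$ or $\theta=\pi$, then $\re V$ falls to a single minimum at some $0<y_*\le y_c$ and rises thereafter. For $D5$-branes this minimum merges with the origin as $y_*\propto(\theta_c-\theta)^{1/2}$. The restriction on $\theta$ cannot be dropped, since $D2$-branes have at least two minima just above $2\pi/3$.

Two observations make this possible without truncating the spectrum. First, differentiating the force with respect to $y^2$ lowers the world volume dimension by two, and this limits the number of its zeros. Second, for $\theta<\pi$ every mass level enters the partition function with a positive sign. Their sum can be bounded on both sides by Landau level sums of functions that do not depend on the angle.

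We start with the $Dp-\Dbar p$ pair, then turn to general angles, and finally show that the level sums used in Refs.~\cite{grz,st} converge to the quantity studied here. All decimals follow from the displayed formulas and the tabulated constants listed in the Appendix.

\section{$Dp-\Dbar p$ Potential}

It is convenient to set up all angles together. The branes share $d$ spacetime dimensions. For $\theta<\pi$ we have $d=p$ and $k=8-p$, while for $\theta=\pi$ we have $d=p+1$ and $k=9-p$. The potential per unit common volume is \cite{pol,grz,st}
\be
V(y)=-\int_0^\infty\frac{dt}{t}\,(8\pi^2\ap t)^{-d/2}\,e^{-ty^2/2\pi\ap}\,Z .
\label{V}
\ee
For $k\le2$ this contains an infinite constant, which drops out of the force. Let us use the variables
\be
u=\theta t,\qquad z=e^{-u},\qquad x=\frac{y^2}{y_c^2},\qquad y_c^2=2\pi\ap\theta,\qquad b=1-\frac d2 .
\ee
At $\theta=\pi$ the partition function $Z$ equals
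\be
Y(u)=e^{u}\prod_{m\ge1}\left(\frac{1-z^{2m-1}}{1-z^{2m}}\right)^8
=16\left(\frac u\pi\right)^4\prod_{m\ge1}\left(\frac{1+w^m}{1-w^m}\right)^8,\qquad w=e^{-2\pi^2/u},
\label{Y}
\ee
in the open and closed string channels respectively. At large $u$, $Y=e^u-8+O(z)$. The inequalities $1-z^{2m+1}\ge1-z^{2m}$ and $(1-z^{2m-1})(1-z^{2m+1})\le(1-z^{2m})^2$ give
\be
X(u)\equiv e^u(1-z)^8\ \le\ Y(u)\ \le\ e^u(1-z)^4 ,
\label{XY}
\ee
and $Y-X=O(z)$ at large $u$.

\subsection{The Force in the Open String Channel}

For a real function $F(u)$, define
\be
H_b[F](x)=\re\int_0^\infty du\,u^{b-1}e^{-xu}F(u).
\label{H}
\ee
Every $F$ below is $O(u^\kappa)$ at small $u$, with $b+\kappa>0$. At large $u$ it is a bounded function plus finitely many terms proportional to $e^{\mu u}$ or $e^{\mu u}/u$, with $0<\mu\le1$. The integral converges for $\re x>1$. We continue it to $0<x<1$ through either half plane; the two results are complex conjugates, so the real part is unambiguous.

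The growing terms give incomplete gamma functions, with branch points at the thresholds $x=\mu$. For $b<0$ these are finite at threshold, and $H_b$ is continuous on $[0,\infty)$. For $b=0$, a term $e^{\mu u}$ gives $-\ln|x-\mu|$ near its threshold.

Differentiating (\ref{V}), we obtain
\be
\re V'(y)=\frac{y}{\pi\ap}\,(8\pi^2\ap)^{-d/2}\,\theta^{d/2-1}\,H_b[Z](x).
\label{force}
\ee
So the force is attractive where $H_b[Z]>0$, as it always is for $x>1$. The sign of $H_b[Z](0)$ is the sign of the radiative mass squared.

We shall use four rules.

{\it Comparison.} If $F\ge G$ and $u^{b-1}e^{-xu}(F-G)$ is integrable, then $H_b[F](x)-H_b[G](x)$ is an ordinary integral and is nonnegative. Thus functions with the same tachyons may be compared even below threshold.

{\it Differentiation.} Away from thresholds, $H_b'=-H_{b+1}$.

{\it Smearing.} For $b\le0$ and $0<\sigma<b+\kappa$,
\be
H_{b-\sigma}[F](x)=\frac1{\Gamma(\sigma)}\int_0^\infty da\,a^{\sigma-1}H_b[F](x+a).
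\label{smear}
\ee
Before taking real parts, this follows from Fubini's theorem for $\re x>1$. Both sides continue through the upper half plane, and the singularities on the real axis are at worst logarithmic. The kernel is real, which gives (\ref{smear}). In particular, if the force is attractive at all distances for one value of $d$, it is so for all larger $d$.

{\it Sums of exponentials.} By continuation in $b$,
\be
H_b\Big[\sum_jc_je^{-m_ju}\Big](x)=\Gamma(b)\sum_jc_j\,\re(x+m_j)^{-b},
\label{exp}
\ee
with a limit understood at the poles of $\Gamma(b)$. For half-integer $b$, the terms with $x+m_j<0$ drop out.

\subsection{The Force Changes Sign at Most Once}
\label{once}

Suppose that
\be
0<F(u)<e^u,\qquad e^u-F(u)\ \hbox{is bounded}.
\label{hyp}
\ee
Both $X$ and $Y$ satisfy this. We claim that for each $b=0,-\frac12,-1,\dots$ with $b+\kappa>0$, one of two things happens:
\begin{itemize}
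\item[(a)] $H_b[F](0^+)\ge0$, and $H_b[F]>0$ for all $x>0$;
\item[(b)] $H_b[F](0^+)<0$, and $H_b[F]$ has exactly one zero $x_*>0$. This zero is simple and lies in $(0,1)$.
\end{itemize}

The argument is of the type used for Laguerre's rule of signs. For $b>0$ and $0<x<1$,
\be
H_b[F](x)=-\int_0^\infty du\,u^{b-1}e^{-xu}\,(e^u-F)+\Gamma(b)\cos(\pi b)\,(1-x)^{-b}.
\ee
Hence
\be
H_{1/2}[F]<0\quad\hbox{and}\quad H_1[F]<0\qquad\hbox{on }(0,1).
\label{start}
\ee
Now suppose that $b\le0$, and that $H_{b+1}$ is negative on $(0,c)$ and positive on $(c,1)$ for some $c\in[0,1]$. Then $H_b$ has positive slope on $(0,c)$ and negative slope on $(c,1)$. As $x\to1^-$ it tends to a positive number if $b<0$, and to $+\infty$ if $b=0$. It can therefore vanish only in $(0,c)$, and it does so exactly once if $H_b(0^+)<0$ and not at all otherwise. So $H_b$ satisfies (a) or (b), and it has the sign pattern assumed for $H_{b+1}$. Induction from (\ref{start}) proves the claim.

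The case $d=1$, or $b=\frac12$, is covered directly by (\ref{start}). The force is repulsive for $y<y_c$ and attractive for $y>y_c$, so the only minimum is a cusp at $y_c$. We also note from (\ref{start}) that $H_{-3/2}[F]$ is concave on $[0,1]$.

\subsection{Counting the Tachyons}

It remains to find the sign of $A(b)\equiv H_b[Y](0)$, where $b=(1-p)/2$. A lower bound follows from (\ref{XY}) and
\be
H_b[X](a)=\Gamma(b)\sum_{j=0}^8(-1)^j\binom8j\,\re(a+j-1)^{-b}.
\label{HX}
\ee
At $a=0$ and $b=-\frac12,-\frac32,-\frac52$, the sum in (\ref{HX}) equals $3.7073$, $-0.6670$ and $-0.15548$ respectively. At $b=-1$ the limit of the right side is $-608\ln2+162\ln3+140\ln5+7\ln7$. Thus
\be
A(-\tfrac12)>-13.15,\quad A(-1)>-4.52,\quad A(-\tfrac32)>-1.58,\quad A(-\tfrac52)>0.146 .
\label{Alow}
\ee

For an upper bound we use the closed channel at small $u$ and the open channel at large $u$, as in Refs.~\cite{dkps,iso}. Gauss's identities give
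\be
\prod_{m\ge1}\frac{1-w^m}{1+w^m}=\sum_{n\in\mathbb Z}(-1)^nw^{n^2}\ge1-2w,\qquad
\prod_{m\ge1}\frac{1-z^{2m}}{1-z^{2m-1}}=\sum_{n\ge0}z^{n(n+1)/2}\ge1+z .
\ee
For $u\le3$ we have $w<0.00139$. Since also $(1+z)^{-8}\le1-8z+36z^2$, we find
\be
Y\le0.168\,u^4\quad(u\le3),\qquad Y\le e^u-8+36e^{-u}\quad(u\ge3).
\label{Yup}
\ee
Using the standard bound $\int_1^\infty dr\,r^{b-1}e^{-\lambda r}\le e^{-\lambda}/(\lambda-b)$ for $b<0$ and $\lambda>0$, we obtain
\be
A(b)\le0.168\,\frac{3^{b+4}}{b+4}+T(b)+\frac{8\cdot3^b}{b}+\frac{36\cdot3^be^{-3}}{3-b}.
\label{Aup0}
\ee
Here $T(b)$ is the real part of the continued integral $\int_3^\infty du\,u^{b-1}e^u$. The two values we need are
\be
T(-2)=\frac29e^3-\frac12{\rm Ei}(3)<-0.5034,\qquad
T(-\tfrac32)=-\sum_{n\ge0}\frac{3^{n-3/2}}{n!\,(n-\frac32)}<-1.456 ,
\ee
where the terms $n\le7$ suffice for the last inequality. Then (\ref{Aup0}) gives
\be
\begin{split}
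A(-2)&<0.7560-0.5034-0.4444+0.0399<-0.15,\\
A(-\tfrac32)&<1.048-1.456-1.026+0.077<-1.35 .
\end{split}
\label{Aup}
\ee

The two signs $A(-2)<0<A(-\frac52)$ now decide all cases.

For $p=6$ we are in case (a), so the force is attractive everywhere. By (\ref{smear}) the same holds for $p=7,8$, with a strictly positive mass squared.

For $p=5$ we are in case (b). For $p=2,3,4$, the function $H_b[Y]$ must be negative somewhere, since otherwise (\ref{smear}) would give $A(-2)\ge0$. So these are in case (b) too. For $p=0,1$, the constant $-8$ in $Y$, which counts the massless fermions, gives $H_b[Y](0^+)=-\infty$. (The curvature at the origin is then $-\infty$, which we count as tachyonic.)

This proves (\ref{count}) and the uniqueness of the minimum. As a check, for $p=4$ and $\ap=1$, Eqs.~(\ref{force}), (\ref{Alow}) and (\ref{Aup}) give
\be
-5.1\times10^{-5}<\re V''(0)<-4.3\times10^{-5},
\ee
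which is consistent with the magnitude $4.51\times10^{-5}$ quoted in Ref.~\cite{st}.

\section{Branes-at-an-Angle Potential}

For $\theta<\pi$, the partition function is \cite{pol,grz,st}
\be
Z=Z_0\prod_{m\ge1}R(q^m),\qquad Z_0=\frac{(1-z)^3}{z(1+z)},\qquad
R(Q)=\frac{(1-Qz)^4(1-Q/z)^4}{(1-Q)^6(1-Qz^2)(1-Q/z^2)},
\label{Z}
\ee
where $q=e^{-2\pi t}$. The power of $q$ labels the mass level, and $Z_0$ is the lowest level. Let us write
\be
q=z^2h,\qquad h=e^{-\delta u},\qquad\delta=\frac{2\pi}\theta-2 .
\ee
At fixed $u$, the angle enters only through $h$, which increases with $\theta$. At large $u$,
\be
Z=\sum_{n\ge0}e^{(1-n\delta)u}-4+O\big(e^{-\min(\delta,1)u}\big).
\label{tower}
\ee
There is one complex tachyon for $\theta\le2\pi/3$, that is, for $\delta\ge1$. Beyond this angle its Landau levels become tachyonic one after another \cite{jones}, and their number is unbounded as $\theta\to\pi$. We therefore need estimates that keep the whole tower.

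\subsection{Bounds on the Massive Levels}

Taking the logarithm of (\ref{Z}) gives
\be
\ln R(Q)=\sum_{n\ge1}\frac{(1-z^n)^4}{n\,z^{2n}}\,Q^n,\qquad
\ln\frac Z{Z_0}=\sum_{n\ge1}\frac{(1-z^n)^4\,h^n}{n\,(1-q^n)} .
\label{log}
\ee
So $Z$ is a power series in $h$ with positive coefficients, and it increases strictly with $\theta$ at fixed $u$. We shall show that, for all $0<\theta<\pi$,
\be
Z_0+\frac{X}{e^{\delta u}-1}\ \le\ Z\ \le\ Z_0+\frac{Y}{e^{\delta u}-1}.
\label{sand}
\ee
The two sides differ by a function that decays at large $u$. All three expressions thus have the same tachyons, and the comparison rule applies at every $x\ge0$.

Fix $z$ and consider
\be
\Psi(h)=\frac{1-h}h\left(\frac Z{Z_0}-1\right),\qquad0<h<1 .
\ee
From (\ref{log}), $\Psi(0)=(1-z)^4\ge X/Z_0$. From (\ref{Z}) and (\ref{Y}), $\Psi(1)=Y/Z_0$. It is therefore enough to show that $\Psi$ increases.

Put $s=(1-z)^2/z$ and $v=q/(1-q)^2$. Then $R(q)=(1-sv)^4/[1-s(s+4)v]$, which can be rearranged as
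\be
R(q)=1+\frac{h\rho}{1-h},\qquad\rho=\frac{(1-z)^4\,(1+6v-4sv^2+s^2v^3)}{1-qz^2}.
\ee
With $E=\prod_{m\ge2}R(q^m)$, we have $\Psi=\rho E+(1-h)(E-1)/h$. Both $E$ and $(E-1)/h$ are power series in $h$ with nonnegative coefficients. Using $1-1/E\le\ln E$, we get
\be
\Psi'\ \ge\ \rho'E-\frac{E-1}h\ \ge\ \frac Eh\,\big(h\rho'-\ln E\big).
\label{Psi}
\ee

Since $q\le z^2$, we have $sv\le z/(1+z)^2\le\frac14$ and $1-qz^2\le1-q^2$. The first of these gives $6-8sv+3s^2v^2\ge4$. Differentiating only the numerator of $\rho$, we obtain
\be
h\rho'\ \ge\ \frac{4(1-z)^4}{1-q^2}\,\frac{q(1+q)}{(1-q)^3}=\frac{4(1-z)^4q}{(1-q)^4}.
\label{rho}
\ee
To bound $\ln E$, note that $z^jh^{n/2}\le q^{j/2}$ for $j<n$. Hence
\be
(1-z^n)^2h^n\le(1-z)^2\,\frac{(1-q^{n/2})^2}{(1-q^{1/2})^2}\le\frac{4(1-z)^2(1-q^n)}{(1-q)^2}.
\ee
Combining this with $(1-z^n)^2\le n^2(1-z)^2$,
\be
\ln E=\sum_{n\ge1}\frac{(1-z^n)^4h^nq^n}{n(1-q^n)}\le\frac{4(1-z)^4}{(1-q)^2}\sum_{n\ge1}nq^n=\frac{4(1-z)^4q}{(1-q)^4}.
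\ee
Together with (\ref{Psi}) and (\ref{rho}), this gives $\Psi'\ge0$ and proves (\ref{sand}).

At $\theta=2\pi/3$, where $q=z^3$, the product (\ref{Z}) simplifies to
\be
Z=e^u\prod_{n\ge1}\left[\frac{(1-z^{3n-2})(1-z^{3n-1})}{(1-z^{3n})^2}\right]^3<e^u .
\ee
By monotonicity and (\ref{tower}), $Z$ satisfies (\ref{hyp}) for all $\theta\le2\pi/3$, and so does $Z_0$. The alternative (a) or (b) of Section~\ref{once} therefore holds throughout this range.

Let $M_b(\theta)=H_b[Z](0)$, where now $b=1-p/2$. By (\ref{sand}) and dominated convergence, $M_b$ is continuous on $(0,2\pi/3]$ for $b<0$. It is strictly increasing there, and as $\theta\to0$ it tends to $B(b)\equiv H_b[Z_0](0)$. Since $Z_0=e^u-4-e^{-u}+8/(e^u+1)$,
\be
B(b)=\Gamma(b)\left[\cos\pi b-1+8(1-2^{1-b})\zeta(b)\right].
\ee
In particular,
\be
\begin{aligned}
B(-\tfrac12)&=-7.234\ldots, &\qquad B(-1)&=\tfrac83\ln2+24\zeta'(-1)=-2.121\ldots,\\
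B(-\tfrac32)&=-0.05055\ldots\times\Gamma(-\tfrac32)=-0.119\ldots, & B(-2)&=7\zeta(3)/\pi^2>0 .
\end{aligned}
\label{B}
\ee

\subsection{Repulsion for $p\le4$}

For $p=1,2$ we have $b\ge0$. The constant term in (\ref{tower}) is $-4$, or $-3$ when $1/\delta$ is an integer. In either case $H_b[Z](0^+)=-\infty$.

For $p=3,4$, monotonicity allows us to assume $\delta\le1$. Let us separate the Landau sum into its continuum limit and a remainder,
\be
\frac1{e^{\delta u}-1}=\frac1{\delta u}-\frac12+\beta(\delta u),\qquad
\beta(r)=\sum_{n\ge1}\frac{2r}{r^2+4\pi^2n^2}.
\label{beta}
\ee
The function $\beta$ is positive and bounded for $r>0$. By (\ref{XY}), $Y\le e^u-2+e^{-u}$, with a bounded difference. The upper bound in (\ref{sand}) then gives
\be
M_b\le B(b)+\frac{A(b-1)}\delta-\frac{A(b)}2+\Delta_b,\qquad
\Delta_b=H_b\big[(e^u-2+e^{-u})\beta(\delta u)\big](0).
\label{Mup}
\ee
The Appendix shows that $\Delta_{-1/2}<1.05$ and $\Delta_{-1}<0$ for $\delta\le1$. Inserting (\ref{Alow}), (\ref{Aup}) and (\ref{B}), we find
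\be
M_{-1/2}<0.40-\frac{1.35}\delta<0,\qquad M_{-1}<0.14-\frac{0.15}\delta<0 .
\label{Mneg}
\ee
So $y=0$ is a local maximum of $\re V$ for every $p\le4$ and every angle.

\subsection{The Critical Angle for $p=5$}

Here $b=-\frac32$ and $\Gamma(-\frac32)>0$. Define
\be
g_0(x)=\frac{H_{-3/2}[Z_0](x)}{\Gamma(-\frac32)},\qquad g(a)=\frac{H_{-3/2}[X](a)}{\Gamma(-\frac32)} .
\ee
Both functions are concave on $[0,1]$, and both are positive and decreasing on $[1,\infty)$. By (\ref{B}), it follows that $g_0>-0.051$ everywhere. The function $g$ is the finite sum in (\ref{HX}), which takes the following values to four decimals:
\be
\begin{array}{c|ccccc}
a&0&1/4&1/2&3/4&1\\ \hline
g(a)&~-0.6670~&~-0.0464~&~0.1588~&~0.1836~&~0.0920~
\end{array}
\label{table}
\ee
Now expand $1/(e^{\delta u}-1)$ in the lower bound of (\ref{sand}). Only finitely many terms need continuation, and the rest may be summed by monotone convergence. This gives
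\be
\frac{H_{-3/2}[Z](x)}{\Gamma(-\frac32)}>-0.051+S,\qquad S=\sum_{n\ge1}g(x+n\delta).
\label{S}
\ee

At $\theta=2\pi/3$ and $x=0$ we have $S>g(1)>0.091$, so $M_{-3/2}(2\pi/3)>0$. At $\theta=5\pi/9$, where $\delta=8/5$, we use the upper bound in (\ref{sand}), together with (\ref{Yup}) for $u\le3$ and $Y<e^u$ for $u\ge3$:
\be
\begin{split}
M_{-3/2}(5\pi/9)&\le B(-\tfrac32)+0.168\,\frac{\Gamma(\frac52)\zeta(\frac52)}{(8/5)^{5/2}}
+\frac{3^{-3/2}e^{-1.8}}{3.3\,(1-e^{-4.8})}\\
&<-0.119+0.093+0.010<0 .
\end{split}
\ee
Thus $M_{-3/2}$ has exactly one zero $\theta_c$ in $(0,2\pi/3]$, and $5\pi/9<\theta_c<2\pi/3$. Case (b) holds below $\theta_c$, and case (a) holds from $\theta_c$ up to $2\pi/3$.

Near $(x,\theta)=(0,\theta_c)$, the function $H_{-3/2}[Z]$ is continuously differentiable for $x\geq0$. Its $\theta$-derivative is positive by (\ref{log}). Its $x$-derivative at that point is $-M_{-1/2}(\theta_c)$, which is also positive, as shown in the previous subsection. So $x_*$ vanishes linearly at $\theta_c$, and $y_*\propto(\theta_c-\theta)^{1/2}$.

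We still have to show that the force remains attractive at all distances when $\delta<1$. If $x+\delta\ge1$, we compare with $\theta=2\pi/3$. By (\ref{sand}), the difference of the two partition functions is positive and is $O(e^{(1-\delta)u})$ at large $u$. The comparison rule then gives $H_{-3/2}[Z](x)>0$.

If $x+\delta<1$, it is enough by (\ref{S}) to show that $S>0.051$. Concavity and (\ref{table}) give the following bounds:
\be
\begin{gathered}
g>-0.171\ \hbox{on }[\tfrac15,\infty),\qquad g>-0.047\ \hbox{on }[\tfrac14,\infty),\qquad g>0\ \hbox{on }[\tfrac13,\infty),\\
g>0.158\ \hbox{on }[\tfrac12,\tfrac34],\qquad g>0.15\ \hbox{on }[\tfrac12,\tfrac56],\qquad g>0.091\ \hbox{on }[\tfrac12,1].
\end{gathered}
\ee
Moreover, $g$ increases to a single maximum in $[\frac12,1]$ and then decreases. This maximum is less than $0.25$. To see this, extend the chord over $[\frac14,\frac12]$ to $[\frac12,\frac35]$, the chord over $[\frac34,1]$ to $[\frac35,\frac34]$, and the chord over $[\frac12,\frac34]$ to $[\frac34,1]$. There are now four cases.
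\begin{enumerate}
\item $x+\delta\ge\frac13$. All terms of $S$ are positive, and one of the points $x+n\delta$ lies in $[\frac12,1]$. So $S>0.091$.
\item $x+\delta<\frac13$ and $\delta\ge\frac14$. Only the first term can be negative, and one point lies in $[\frac12,\frac56]$. So $S>-0.047+0.15$.
\item $x+\delta<\frac13$ and $\frac15\le\delta<\frac14$. Again only the first term can be negative. Each of $[\frac12,\frac34)$ and $[\frac34,1)$ contains a point, so $S>-0.171+0.158+0.091$.
\item $x+\delta<\frac13$ and $\delta<\frac15$. Since $g$ has a single maximum, comparing the sum with the integral gives $S\ge I(x)/\delta-\max g$, where $I(x)=\int_x^\infty g\,da$. By (\ref{smear}) and (\ref{HX}), $I(0)=\frac25\times0.1554\ldots>0.062$. Also $I(\frac13)>\frac14(0.158+0.091)>0.062$. On $[0,\frac13]$ the function $I$ first rises and then falls, so $I(x)>0.062$ there. Hence $S>0.31-0.25$.
\end{enumerate}
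In each case $S>0.051$. The force between $D5$-branes is therefore attractive at all distances for every $\theta_c\le\theta<\pi$, and there is no second critical angle.

\subsection{Attraction for $p=6,7$ and the Position of the Minimum}

For $\theta\ge2\pi/3$ we have just seen that $H_{-3/2}[Z]>0$ on $[0,\infty)$. Then (\ref{smear}) gives the same for $H_{-2}[Z]$ and $H_{-5/2}[Z]$. For $\theta\le2\pi/3$ we have $M_{-2}>B(-2)>0$. So $p=6$ is in case (a), and $p=7$ follows from (\ref{smear}). This completes the table in the Introduction.

In case (b), the minimum moves monotonically. The ratio $y_*/y_c$ decreases strictly with $\theta$ on $(0,2\pi/3]$, because $H_b[Z](x)$ increases with $\theta$. It also decreases strictly with $p$, because (\ref{smear}) shows that $H_{b-1/2}$ is positive at the zero of $H_b$.

Finally, uniqueness of the minimum can fail as soon as the second tachyon appears. Take $p=2$, and choose $x_0\in(0,1)$ with $H_0[Z](x_0)<0$ at $\theta=2\pi/3$. By continuity, this inequality persists for $\delta$ slightly below $1$. But $H_0[Z]$ tends to $-\infty$ at $x=0$, and to $+\infty$ at the thresholds $x=1-\delta<x_0$ and $x=1$. So it passes from negative to positive at least twice, and $\re V$ has at least two minima.

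\section{Convergence of the Mass Level Sum}

The calculations of Refs.~\cite{grz,st} expand the partition function in $q$ at fixed $z$ and integrate term by term. Let us show that this procedure converges to the force studied above, and find the rate. Write $Z^{(N)}$ for the sum of the levels up to $q^N$.

For $\theta<\pi$, the coefficients are positive. So $Z-Z^{(N)}$ is at most $h^{N/2}$ times $Z$ evaluated with $h$ replaced by $\sqrt h$. By (\ref{sand}),
\be
0\le Z-Z^{(N)}\le C_\theta\,e^{(1-N\delta/2)u}\min(1,u^3).
\ee
For large $N$, the error in $H_b$ is therefore an ordinary integral. It is $O(N^{-b-3})=O(N^{-k/2})$, uniformly in $x\ge0$.

This order is exact. By (\ref{log}), level $n$ is at least $Z_0(1-z^n)^4h^n/n$. At fixed $x$, the range $1/n\le u\le2/n$ alone then contributes a positive constant times $n^{-b-4}$, and we sum this over $n>N$.

For $\theta=\pi$, the grouping of Ref.~\cite{st} is the expansion in $q$ of
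\be
e^u(1-z)^4\exp\left[-4\sum_{n\ge1}\frac{(1-z^n)^2\,q^n}{n\,z^n\,(1-q^n)}\right],
\ee
with $q=z^2$ inserted afterwards. Reversing the sign of the exponent gives a series whose coefficients bound these in absolute value. At $q=z^{3/2}$, the reversed exponent is at most
\be
4\sum_{n\ge1}\frac{(1-z^n)z^{n/2}}n=4\ln(1+z^{1/2}+z)\le4\ln3 .
\ee
Hence $|Y-Y^{(N)}|\le81\,e^{(1-N/2)u}(1-z)^4$, and the error in $H_b$ is $O(N^{-b-4})=O(N^{-k/2})$ once more. For $k\ge3$, replacing $b$ by $b-1$ shows that the error in the potential itself is $O(N^{1-k/2})$ at any angle. The level sum thus converges, but only as a power of $N$, and most slowly when there are few transverse directions.

Let us close with the scope of these results. They concern the annulus potential with the tachyon field held at zero, as in Ref.~\cite{st}. The minima at $y_*<y_c$ lie inside the tachyonic region, so they are not stable bound states, and we have made no claim about the rate of decay. We have bracketed $\theta_c$ but have not found it in closed form. For $p\le4$ and $2\pi/3<\theta<\pi$, we have shown that the origin is a local maximum, which places the lowest minimum in $0<y\le y_c$, but we have not counted the local minima.

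\section{Appendix: Remainder of the Landau Level Sum}

We bound the quantity $\Delta_b$ of (\ref{Mup}) by the contour rotation that leads to Hurwitz's formula for the zeta function. For $-1<b<0$, let
\be
J(a)=\int_0^\infty du\,u^{b-1}e^{-au}\beta(\delta u),\qquad\re a\ge0 ,
\ee
so that $\Delta_b=\re J(-1)-2J(0)+J(1)$, with $J(-1)$ defined by continuation. By (\ref{beta}), $\beta(\delta u)$ is odd. It has poles of residue $1/\delta$ at $u=2\pi in/\delta$ for $n\ne0$, and it is bounded on arcs that pass midway between them.

Take $a$ in the fourth quadrant and rotate the contour just past the positive imaginary axis, collecting the residues. Then continue $a$ into the third quadrant while rotating the contour to the negative real axis. The result is
\be
J(a)=-e^{i\pi b}J(-a)+\left(\frac{2\pi i}\delta\right)^b\sum_{n\ge1}n^{b-1}e^{-2\pi ina/\delta}.
\ee
The series converges absolutely up to the real axis. Setting $a=-1$, and using $J(1)>0$ and $1-\cos\pi b\le2$, we obtain
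\be
\Delta_b\le\left(\frac\delta{2\pi}\right)^{-b}\zeta(1-b)-2\int_0^\infty du\,u^{b-1}(1-e^{-u})\,\beta(\delta u).
\label{Delta}
\ee
Both sides are continuous at $b=-1$, so the inequality holds there too.

For $b=-\frac12$ we drop the last term, which gives $\Delta_{-1/2}\le\zeta(\frac32)/\sqrt{2\pi}<1.05$ for $\delta\le1$.

For $b=-1$, the series in (\ref{beta}) shows that $\beta(\delta u)\ge\delta\beta(u)$ for $\delta\le1$. Also,
\be
\int_0^\infty\frac{du}{u^2}(1-e^{-u})\beta(u)
=\int_0^\infty\frac{du}{u^2}\left[\frac{1+e^{-u}}2-\frac{1-e^{-u}}u\right]
=\lim_{b\to-1}\left[\frac{\Gamma(b)}2+\Gamma(b-1)\right]=\frac14 .
\ee
Then (\ref{Delta}) gives $\Delta_{-1}\le(\pi/12-1/2)\,\delta<0$.

The tabulated constants used in this paper are
\be
\begin{gathered}
\zeta(-\tfrac12)=-0.207886,\qquad\zeta(-\tfrac32)=-0.0254852,\qquad\zeta'(-1)=-0.165421,\\
\zeta(\tfrac32)=2.612375,\qquad\zeta(\tfrac52)=1.341487,\qquad{\rm Ei}(3)=9.933833 .
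\end{gathered}
\ee

\end{document}
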